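\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The rate of escape of elephant random walks]{The rate of escape of elephant and step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient integral test for the rate of escape of the elephant random walk on $\ZZ^d$, $d\geq 3$, for every memory parameter $p<1$. The test holds for all centered step-reinforced random walks with finite variance. With no moment assumption, we show that every genuinely $d$-dimensional step-reinforced random walk escapes at least as fast as simple random walk, which extends Kesten's theorem on Erickson's conjecture.

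We also find the exact order of the small-ball probabilities. In the plane, we obtain the rate of escape at criticality, and we prove Bertoin's conjecture that a second moment suffices for recurrence in the diffusive regime.
\end{abstract}

\maketitle

\section{General introduction}

\subsection{Definitions and main results}

The elephant random walk of Sch\"utz and Trimper \cite{ST} was extended to $\ZZ^d$ by Bercu and Laulin \cite{BL}. Qin \cite{Q1} proved Bertoin's conjecture \cite{B} that it is transient for $d\geq 3$. In this paper we determine how fast it escapes.

Let $d\geq 2$. Throughout, $\mu$ is a probability measure on $\RR^d$ that is \emph{non-singular}, i.e. not carried by an affine hyperplane, and
\[
K(x,\cdot):=\alpha\delta_x+(1-\alpha)\mu .
\]
Let $X_1$ have law $\mu$. For $n\geq 2$, choose $U_n$ uniformly in $\{1,\dots,n-1\}$, independently of the past, and draw $X_n$ from $K(X_{U_n},\cdot)$. Put $S_n:=X_1+\dots+X_n$. We call $S$ a \emph{reinforced walk} in either of the following cases.
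\begin{itemize}
\item The \emph{step-reinforced random walk} (SRRW): $\alpha\in[0,1)$ and $\mu$ is arbitrary.
\item The \emph{multidimensional elephant random walk} (MERW) with memory parameter $p\in[0,1)$: $\mu$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$ and $\alpha=(2dp-1)/(2d-1)$. Here $\alpha$ may be negative, and $\alpha=1/2$ corresponds to $p_d:=(2d+1)/(4d)$.
\end{itemize}
The convention $X_1=e_1$ of \cite{Q1} gives the same law for $(\|S_n\|)_{n\geq1}$, by symmetry. We omit $p=1$, for which $\|S_n\|=n$. Some of our results assume
\begin{equation}\tag{M}\label{M}
\EE\|X_1\|^2<\infty,\qquad \EE X_1=0,
\end{equation}
which always holds for the MERW. The natural scale of the walk is $s_n$, where
\[
s_n^2:=\sum_{k=1}^n\Big(\frac nk\Big)^{2\alpha}\asymp
\begin{cases} n&\text{if }\alpha<1/2,\\ n\log n&\text{if }\alpha=1/2,\\ n^{2\alpha}&\text{if }\alpha>1/2.\end{cases}
\]

For the MERW with $d\geq3$, Theorem 1.1 of \cite{Q1} states that for $0<\nu<\frac12-\frac1d$,
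\begin{equation}\label{count}
\EE\Big(\sum_{n=1}^\infty\one_{\{\|S_n\|\leq n^\nu\}}\Big)<\infty,
\end{equation}
so that $\|S_n\|>n^\nu$ eventually. For $p\geq 1/(2d)$, the same paper gives the eventual lower bound $\sqrt n(\log n)^{-3}$. Qin \cite{Q2} later proved that $\log\|S_n\|/\log n\to\max(\alpha,1/2)$ for centered SRRWs with $2+\delta$ moments and $d\geq3$. Our first theorem gives the exact rate.

\begin{theorem}\label{test}
Let $S$ be a reinforced walk satisfying \eqref{M}, with $d\geq3$. Let $g:\NN\to(0,1/2]$ be non-increasing and tend to $0$. Then, almost surely,
\[
\liminf_{n\to\infty}\frac{\|S_n\|}{g(n)s_n}=
\begin{cases}\infty&\text{if }\sum_n g(n)^{d-2}s_n^{-2}<\infty,\\ 0&\text{if }\sum_n g(n)^{d-2}s_n^{-2}=\infty.\end{cases}
\]
\end{theorem}

\begin{remark}
(i) For the MERW, the bounds
\[
\|S_n\|\geq\frac{\sqrt n}{(\log n)^b}\quad(0\leq p<p_d),\qquad
\|S_n\|\geq\frac{\sqrt{n\log n}}{(\log\log n)^b}\quad(p=p_d)
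\]
therefore hold eventually if and only if $b>1/(d-2)$.

(ii) For simple random walk this is the test of Dvoretzky and Erd\H os \cite{DE}. For $\alpha>1/2$ the series always converges, and the statement amounts to $\lim S_n/n^\alpha\neq0$, which is known \cite{Q1,Q2}.
\end{remark}

Peres and Qin \cite{PQ} recently removed the moment assumption from the transience theorem, by showing that a ball of fixed radius has probability $O(n^{-d/2})$. We remove it from the rate of escape.

\begin{theorem}\label{universal}
Let $S$ be an SRRW with $d\geq3$, any $\alpha\in[0,1)$ and any non-singular $\mu$. There is a constant $C=C(\alpha,\mu)$ such that
\begin{equation}\label{hit}
\PP\Big(\min_{n\leq i\leq2n}\|S_i\|\leq s_m\Big)\leq C\Big(\frac mn\Big)^{\frac d2-1},\qquad 1\leq m\leq n.
\end{equation}
If $g>0$ is non-increasing and $\sum_n g(n)^{d-2}/n<\infty$, then $\|S_n\|/s_{\lceil ng(n)^2\rceil}\to\infty$ almost surely. In particular, almost surely,
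\[
\lim_{n\to\infty}\frac{\|S_n\|}{g(n)\sqrt n}=\infty,\qquad
\liminf_{n\to\infty}\frac{\log\|S_n\|}{\log n}\geq\max\Big(\alpha,\frac12\Big).
\]
\end{theorem}

\begin{remark}
(i) For $\alpha=0$ the almost sure statement is Kesten's theorem on Erickson's conjecture \cite{K}. Our proof does not use that theorem.

(ii) If the support of $\mu$ spans $\RR^d$ but lies in an affine hyperplane, then $\|S_n\|\geq cn$. So the almost sure statements hold for every genuinely $d$-dimensional SRRW.

(iii) By Theorem \ref{test}, the condition on $g$ is optimal for each $\alpha<1/2$, and the exponent is optimal for each $\alpha$. For $\alpha\geq1/2$ we do not determine the best logarithmic correction valid for all $\mu$. Proposition \ref{example} shows that Theorem \ref{test} does not give it in general: at $\alpha=1/2$, heavy tails can slow the escape.
\end{remark}

The next result gives the exact range of validity of \eqref{count}. For $\alpha\geq1/2$ it also improves the bound $O(n^{-d/2})$ of \cite{PQ}.

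\begin{theorem}\label{balls}
For every reinforced walk there is a constant $C$ such that
\[
\sup_x\PP(\|S_n-x\|\leq r)\leq C(r/s_n)^d,\qquad r\geq1,\ n\geq1.
\]
Under \eqref{M}, there are $c,r_0>0$ such that $\PP(\|S_n\|\leq r)\geq c(r/s_n)^d$ for all large $n$ and $r_0\leq r\leq s_n$. Consequently, under \eqref{M} and for $d\geq3$ and $\nu>0$, \eqref{count} holds if and only if
\[
\nu<\max\Big(\alpha,\frac12\Big)-\frac1d,\qquad\text{or}\qquad \alpha=\frac12\ \text{ and }\ \nu=\frac12-\frac1d .
\]
\end{theorem}

The proof of Theorem \ref{test} also applies in the plane.

\begin{theorem}\label{plane}
Let $S$ be a reinforced walk satisfying \eqref{M}, with $d=2$.
\begin{enumerate}
\item[(i)] If $\alpha<1/2$, then $S$ is recurrent: for some constant $r$, $\liminf_n\|S_n\|\leq r$ a.s.
\item[(ii)] If $\alpha=1/2$, then the conclusion of Theorem \ref{test} holds with $g(n)^{d-2}$ replaced by $1/\log(1/g(n))$. In particular, $S$ is transient.
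\end{enumerate}
\end{theorem}

\begin{remark}
The planar phase transition was proved for the MERW in \cite{Q1} (see also \cite{CL}), and under $2+\delta$ moments in \cite{Q2}. Part (i) is a conjecture of Bertoin recorded in \cite{Q2}. Part (ii) is the analogue of Spitzer's test for planar Brownian motion \cite{S}.
\end{remark}

\subsection{Introduction to the proofs and the techniques}

\subsubsection{Notation and standard facts}
Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $\alpha$ and $\mu$. We write $\FF_n$ for the $\sigma$-field of the construction up to time $n$, with $\FF_0$ trivial. We set $\hat\mu(\theta):=\EE e^{\ii\theta\cdot X_1}$ and
\[
\mu_n:=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad s_{m,n}^2:=\sum_{k=m+1}^n\Big(\frac nk\Big)^{2\alpha}.
\]
Each $X_n$ has law $\mu$. For $\mu$-integrable $h$, put $\Delta_n:=\mu_n(h)-\mu(h)$. Then
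\begin{equation}\label{onestep}
\EE(h(X_{n+1})|\FF_n)=\mu(h)+\alpha\Delta_n,\qquad \EE(\Delta_{n+1}|\FF_n)=\frac{n+\alpha}{n+1}\Delta_n .
\end{equation}
The law of large numbers states that $\Delta_n\to0$ a.s. for every such $h$. See Theorem 1.1 of \cite{HZ} for the SRRW and Theorem 3.21 of \cite{J} for the MERW.

Let $a_n:=\prod_{k<n}(1+\alpha/k)^{-1}\sim\Gamma(1+\alpha)n^{-\alpha}$. Under \eqref{M}, $(a_nS_n)$ is a martingale with increments $a_{n}(X_{n}-\EE(X_n|\FF_{n-1}))$. On the event
\[
G_m:=\{\mu_m(\|\cdot\|^2)\leq\mu(\|\cdot\|^2)+1\},
\]
\eqref{onestep} gives $\EE(\|X_k\|^2|\FF_m)\leq C$ for all $k>m$. Hence
\begin{equation}\label{second}
\EE(\|S_n\|^2|\FF_m)\leq C(n/m)^{2\alpha}\|S_m\|^2+Cs_{m,n}^2\quad\text{on }G_m,\qquad n\geq m.
\end{equation}
Almost surely, $G_m$ holds for all large $m$.

We also use Esseen's inequality \cite{E}: for a random vector $Y$ in $\RR^q$ and $r,\eps>0$,
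\begin{equation}\label{esseen}
\sup_x\PP(\|Y-x\|\leq r)\leq C(q,\eps)\,r^q\int_{\|\theta\|\leq\eps/r}|\EE e^{\ii\theta\cdot Y}|\,d\theta .
\end{equation}

\subsubsection{Random recursive trees}
Regard $U_j$ as the parent of $j$. In an SRRW, each $j\geq2$ independently copies its parent with probability $\alpha$. Otherwise it is an \emph{innovation} and receives a fresh sample from $\mu$. The vertex $1$ is an innovation. Deleting the edges from innovations to their parents leaves a forest of \emph{clusters}, as observed by K\"ursten \cite{Ku}. Let $D_j(n)$ be the size at time $n$ of the cluster rooted at $j$, or $0$ if $j$ is not an innovation. Then
\begin{equation}\label{forest}
S_n=\sum_{j\leq n}D_j(n)X_j .
\end{equation}
Given the forest and $\FF_m$, the steps at the innovations $j>m$ are i.i.d. with law $\mu$.

Peres and Qin \cite{PQ} obtain their bound from the clusters of size one. Using larger clusters as well, we prove the following estimate.

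\begin{proposition}\label{fourier}
For every reinforced walk there are $\theta_0,c,C>0$ such that
\[
|\EE(e^{\ii\theta\cdot S_n}|\FF_m)|\leq Ce^{-cs_{m,n}\|\theta\|},\qquad\|\theta\|\leq\theta_0 .
\]
Here $0\leq m<n$ if $\alpha\leq1/2$, and $0=m<n$ if $\alpha>1/2$.
\end{proposition}

This yields Theorem \ref{balls}, together with conditional versions of it. Theorems \ref{test} and \ref{plane} then follow from the classical first and second moment method for occupation times.

\subsubsection{Continuous-time embedding}
As in \cite{Q1}, we use the embedding of Athreya and Karlin \cite{AK}. Every individual carries a step and gives birth at rate $1$. A child of an individual with step $x$ receives a step with law $K(x,\cdot)$. A \emph{standard tree} starts from one individual whose step has law $\mu$. Its size $N(u)$ at time $u$ is geometric with mean $e^u$. The sum of its steps is $Z(u)=S_{N(u)}$, where the processes $N$ and $S$ are independent.

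If we start instead from $k$ individuals carrying $X_1,\dots,X_k$, the sum of all steps runs through $S_k,S_{k+1},\dots$. The time $T_{k,n}$ at which the population reaches $n$ is a sum of independent exponential variables of rates $k,\dots,n-1$. By Bernstein's inequality,
\begin{equation}\label{clock}
\PP(|T_{k,n}-\log(n/k)|\geq1)\leq Ce^{-ck},\qquad n\geq k.
\end{equation}

To prove \eqref{hit} we take $k\approx n/m$, so that the walk near time $n$ is a sum over $k$ conditionally independent trees of size about $m$. We choose linear coordinates in which one tree has spread at least of order one in every direction, and moves at rate at most of order one. The sum then lies in a unit box with probability $O(k^{-d/2})$ and leaves it at rate $O(k)$. A drift needs no separate treatment, because the random size of a tree turns drift into spread.

\subsubsection{Organization of the paper}
Section \ref{secballs} proves Proposition \ref{fourier} and Theorem \ref{balls}. Theorems \ref{test} and \ref{plane} are proved in Section \ref{sectests}, and Theorem \ref{universal} in Section \ref{secuniv}. Section \ref{related} contains a local limit theorem and the heavy-tailed example.

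\section{Proofs of the main results}

\subsection{Small-ball probabilities}\label{secballs}

\subsubsection{Leaves and clusters}
Let $0\leq m<n$ and $n\geq2$. Let $L_{m,n}$ be the number of $j\in(m,n]$ that are leaves at time $n$, i.e. have no child by then. The vertex $j$ is a leaf with probability $(j-1)/(n-1)$, so $\EE L_{m,n}\geq(n-m)/2$. The variable $L_{m,n}$ is a function of the $U_j$ with $m<j\leq n$, and changing one of them changes it by at most $1$. McDiarmid's inequality gives
\begin{equation}\label{leaves}
\PP(L_{m,n}<(n-m)/4)\leq e^{-(n-m)/8}.
\end{equation}
For an SRRW, let $I_{m,n}$ be the number of these leaves that are innovations. It is conditionally binomial with parameters $L_{m,n}$ and $1-\alpha$. Thus, as in \cite{PQ},
\begin{equation}\label{isolated}
\PP(I_{m,n}<c(n-m))\leq Ce^{-c(n-m)}.
\end{equation}
The variables $L_{m,n}$, $I_{m,n}$ and $(D_j(n))_{j>m}$ are independent of $\FF_m$.

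\begin{lemma}\label{clusters}
Let $\alpha\in(0,1)$ and $1\leq k\leq n/2$. With probability at least $1-Ce^{-ck}$, at least $ck$ indices $j\in(k,2k]$ satisfy
\[
\tfrac1{20}(n/k)^\alpha\leq D_j(n)\leq20(n/k)^\alpha .
\]
If $\alpha=1/2$ and $0\leq m\leq n/2$, then with probability at least $1-Ce^{-cn^{3/4}}$,
\begin{equation}\label{critvar}
\sum_{j>m}D_j(n)^2\,\one_{\{D_j(n)\leq20n^{1/8}\}}\geq cs_{m,n}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{isolated}, we may suppose that $I_{k,2k}\geq ck$. Run the embedding from the first $2k$ vertices and put $t:=\log(n/(2k))$. The clusters of the vertices counted by $I_{k,2k}$ grow as independent Yule processes $Y_j$ of rate $\alpha$. The variable $Y_j(u)$ has mean $e^{\alpha u}$, and its atoms have mass at most $e^{-\alpha u}$. So the independent events
\[
\big\{Y_j((t-1)^+)\geq\tfrac1{20}(n/k)^\alpha,\quad Y_j(t+1)\leq20(n/k)^\alpha\big\}
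\]
each have probability at least $1-3e/20>1/2$. A binomial tail bound and \eqref{clock} prove the first claim.

For the second, we may assume that $n$ is large. Apply the first claim to all $k\leq n/2$ of the form $2^i\max(m,\lceil n^{3/4}\rceil)$, $i\geq0$. There are at least $c\log(n/\max(m,1))\geq cs_{m,n}^2/n$ such values, and each contributes at least $cn$ to the sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fourier}]
We may assume that $n$ is large. If $X,X'$ are independent with law $\mu$, then $1-|\hat\mu(\theta)|^2=\EE(1-\cos\theta\cdot(X-X'))$. Restrict this expectation to a large bounded set. Non-singularity then gives $\theta_1\in(0,1]$ such that $|\hat\mu(\theta)|\leq e^{-c\|\theta\|^2}$ for $\|\theta\|\leq\theta_1$. After decreasing the constants, the same bound holds for
\[
\rho(\theta):=\sup_{x\in\operatorname{supp}\mu}\Big|\int e^{\ii\theta\cdot y}K(x,dy)\Big| .
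\]
Indeed, $\rho\leq\alpha+(1-\alpha)|\hat\mu|$ for an SRRW. For the MERW, each $K(x,\cdot)$ charges at least $2d-1$ directions, and is non-singular because $d\geq2$.

Condition on $\FF_m$, on $U_2,\dots,U_n$ and on the steps at non-leaves. The steps at the leaves $j\in(m,n]$ are then independent, with laws $K(X_{U_j},\cdot)$. By \eqref{leaves},
\begin{equation}\label{leafbound}
|\EE(e^{\ii\theta\cdot S_n}|\FF_m)|\leq\rho(\theta)^{(n-m)/4}+e^{-(n-m)/8},\qquad\theta\in\RR^d.
\end{equation}
For $\|\theta\|\leq\theta_1$ this is at most $2e^{-c(n-m)\|\theta\|^2}$. If $\alpha<1/2$ or $m>n/2$, then $s_{m,n}^2\leq C(n-m)$, and the claim follows from $y^2\geq y-1$.

In the remaining cases we also use the consequence of \eqref{forest} that
\begin{equation}\label{product}
|\EE(e^{\ii\theta\cdot S_n}|\FF_m)|\leq\EE\prod_{j>m}|\hat\mu(D_j(n)\theta)| .
\end{equation}

\textbf{Case 1:} $\alpha=1/2$ and $m\leq n/2$. If $20n^{1/8}\|\theta\|\leq\theta_1$, then \eqref{critvar} bounds \eqref{product} by $e^{-cs_{m,n}^2\|\theta\|^2}+Ce^{-cn^{3/4}}$, which suffices. Otherwise $(n-m)\|\theta\|^2\geq cn^{7/8}\|\theta\|\geq cs_n\|\theta\|$, and \eqref{leafbound} suffices.

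\textbf{Case 2:} $\alpha>1/2$ and $m=0$. We may assume that $n^\alpha\|\theta\|\geq1$. Put $k:=\lceil n(20\|\theta\|/\theta_1)^{1/\alpha}\rceil$, which is at most $n/2$ if $\theta_0$ is small. The clusters given by Lemma \ref{clusters} satisfy $c\leq D_j(n)\|\theta\|\leq\theta_1$. So \eqref{product} is at most $Ce^{-ck}$, and $k\geq(n^\alpha\|\theta\|)^{1/\alpha}\geq cs_n\|\theta\|$.
\end{proof}

\subsubsection{Proof of Theorem \ref{balls}}
Proposition \ref{fourier} and \eqref{esseen} show that, for the same $m,n$, all $r\geq1$ and all unit vectors $e$,
\begin{equation}\label{upper}
\sup_x\PP(\|S_n-x\|\leq r|\FF_m)\leq C\Big(\frac r{s_{m,n}}\Big)^d,\qquad \PP(|e\cdot S_n|\leq r)\leq\frac{Cr}{s_n}.
\end{equation}
For the lower bound, call a probability measure $\QQ$ \emph{admissible} if $\QQ=\PP$, or if $\alpha\leq1/2$ and $\QQ=\PP(\cdot|E)$ for some $m$ and some $E\in\FF_m$ with $\PP(E)>0$.

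\begin{lemma}\label{limit}
Assume \eqref{M}. There is a continuous, strictly positive density $f$ such that $S_n/s_n$ converges in law to $f(x)\,dx$ under every admissible $\QQ$.
\end{lemma}

\begin{proof}
Let $\alpha\leq1/2$. Under $\QQ$, the process $(a_nS_n)_{n\geq m}$ is still a martingale. By \eqref{onestep} and the law of large numbers, the conditional covariance of $X_{n+1}$ tends a.s. to the covariance matrix $\Sigma$ of $\mu$. Likewise, for each $R$,
\[
\EE(\|X_{n+1}\|^2\one_{\{\|X_{n+1}\|>R\}}|\FF_n)\to\EE(\|X_1\|^2\one_{\{\|X_1\|>R\}})\quad\text{a.s.}
\]
Since $\sum_{k\leq n}a_k^2\sim a_n^2s_n^2\to\infty$ and $\max_{k\leq n}a_k=o(a_ns_n)$, the conditional Lindeberg condition holds. The martingale central limit theorem (Corollary 3.1 of \cite{HH}) gives the limit $\mathcal N(0,\Sigma)$.

Let $\alpha>1/2$. The martingale $(a_nS_n)$ is bounded in $L^2$, so $S_n/s_n$ converges a.s. to some $W$. By Proposition \ref{fourier}, $|\EE e^{\ii\theta\cdot W}|\leq Ce^{-c\|\theta\|}$ on $\RR^d$. Thus $W$ has a bounded real-analytic density $f$, which is positive almost everywhere.

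If the vertex $2$ is an innovation, the embedding started from the first two vertices consists of two independent standard trees. On this event $S_n$ has the law of $S'_\tau+S''_{n-\tau}$, where $S',S''$ are copies of $S$, $\tau$ is uniform on $\{1,\dots,n-1\}$, and the three are independent. Let $n\to\infty$ and write $f_u$ for the density of $u^\alpha W$. We obtain
\[
f(x)\geq(1-\alpha)\int_0^1(f_u*f_{1-u})(x)\,du
\]
for almost every $x$. Each convolution is continuous and strictly positive. By Fatou's lemma and the continuity of $f$, the inequality holds for every $x$. Hence $f>0$.
\end{proof}

\begin{proposition}\label{lower}
Assume \eqref{M}. There is $r_0\geq1$, and for each $R\geq1$ there is $c_R>0$, such that for every admissible $\QQ$ and all $n\geq n_0(R,\QQ)$,
\[
\QQ(\|S_n-x\|\leq r)\geq c_R(r/s_n)^d,\qquad\|x\|\leq Rs_n,\quad r_0\leq r\leq Rs_n .
\]
\end{proposition}

\begin{proof}
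Take a non-zero real Schwartz function $w$ with $|w|\leq1$ whose Fourier transform is supported in $\{\|\theta\|\leq\theta_0/2\}$. Put $h(x):=(1-\|x\|^2/r_0^2)w(x)^2$, with $r_0\geq1$ so large that $\int h>0$. Then $h\leq\one_{\{\|x\|\leq r_0\}}$, and $\hat h(\theta):=\int h(x)e^{-\ii\theta\cdot x}dx$ vanishes for $\|\theta\|>\theta_0$. Uniformly in $x$,
\[
s_n^d\,\EE_\QQ h(S_n-x)=\int\hat h\Big(\frac\theta{s_n}\Big)e^{-\ii\theta\cdot x/s_n}\,\EE_\QQ e^{\ii\theta\cdot S_n/s_n}\frac{d\theta}{(2\pi)^d}
=f\Big(\frac x{s_n}\Big)\int h+o(1).
\]
The last step uses Lemma \ref{limit} and dominated convergence. The domination comes from Proposition \ref{fourier}, since $s_{m,n}\sim s_n$ for fixed $m$ when $\alpha\leq1/2$.

So for large $n$, each ball of radius $r_0$ centered within distance $2Rs_n$ of the origin has probability at least $c_Rs_n^{-d}$. A ball of radius $r\geq r_0$ contains at least $c(r/r_0)^d$ disjoint balls of radius $r_0$.
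\end{proof}

The two bounds in Theorem \ref{balls} are contained in \eqref{upper} and Proposition \ref{lower}. They show that \eqref{count} is equivalent to $\sum_n(n^\nu/s_n)^d<\infty$, which gives the last assertion. \qed

\subsection{The integral tests}\label{sectests}

If $\alpha>1/2$, then $\sum s_n^{-2}<\infty$ and $S_n/s_n\to W\neq0$ a.s., which proves Theorem \ref{test}. For the rest of this subsection we assume \eqref{M} and $\alpha\leq1/2$. For $\eps\in(0,1/2]$ put
\[
\kappa(\eps):=\eps^{d-2}\quad(d\geq3),\qquad\kappa(\eps):=1/\log(1/\eps)\quad(d=2).
\]
We use the clock $t_n:=\log\sum_{k\leq n}k^{-2\alpha}$, which tends to infinity and satisfies
\begin{equation}\label{time}
t_n-t_{n-1}\sim s_n^{-2},\qquad s_{m,n}^2=(1-e^{t_m-t_n})s_n^2 .
\end{equation}
Let $B_j:=\{n:j\leq t_n<j+1\}$. For large $j$ we have $\sum_{n\in B_j}s_n^{-2}\asymp1$. For $n\in B_j$,
\begin{equation}\label{blocks}
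s_n\asymp e^{j/(2-4\alpha)}\quad\text{if }\alpha<1/2,\qquad\log n\asymp e^j\quad\text{if }\alpha=1/2 .
\end{equation}

\begin{lemma}\label{div}
Let $\mathcal J\subset\NN$. For $j\in\mathcal J$, let $\eps_j\in(0,1/2]$ satisfy $\eps_js_n\geq r_0$ for all $n\in B_j$. If $\sum_{j\in\mathcal J}\kappa(\eps_j)=\infty$, then a.s. there are infinitely many $j\in\mathcal J$ such that $\|S_n\|\leq\eps_js_n$ for some $n\in B_j$.
\end{lemma}

\begin{proof}
Let $A$ be the event in question and fix an admissible $\QQ$. Choose a finite set $\mathcal J'\subset\mathcal J$ of arbitrarily large indices with $1\leq\sum_{j\in\mathcal J'}\kappa(\eps_j)\leq3$. For $j\in\mathcal J'$ and $n\in B_j$ put
\[
H_n:=\kappa(\eps_j)\eps_j^{-d}s_n^{-2}\,\one_{\{\|S_n\|\leq\eps_js_n\}},
\]
and let $H$ be the sum of these variables. Proposition \ref{lower} gives $\EE_\QQ H\geq c$.

Let $i,j\in\mathcal J'$, $m\in B_i$, $n\in B_j$ and $m<n$. By \eqref{upper} and \eqref{time},
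\[
\PP(\|S_n\|\leq\eps_js_n|\FF_m)\leq C\min\Big\{1,\Big(\frac{\eps_j^2}{\min(1,t_n-t_m)}\Big)^{d/2}\Big\}.
\]
Therefore a block $j\geq i+2$ contributes at most $C\kappa(\eps_j)$ to $\sum_{n>m}\EE(H_n|\FF_m)$. The blocks $j=i$ and $j=i+1$ contribute at most $C$, by \eqref{time} and the bound
\[
\int_0^2\min\{1,(\eps^2/t)^{d/2}\}\,dt\leq C\eps^d/\kappa(\eps).
\]
Also $H_m\leq C$, since $s_m^{-2}\leq\eps_i^2$. Thus $\EE_\QQ H^2\leq C\,\EE_\QQ H$, and $\QQ(H>0)\geq c$ by the Cauchy--Schwarz inequality.

It follows that $\QQ(A)\geq c$, with $c$ independent of $\QQ$. Hence $\PP(A|\FF_m)\geq c$ a.s. for every $m$, and L\'evy's 0--1 law gives $\PP(A)=1$.
\end{proof}

\begin{lemma}\label{conv}
Suppose that $d\geq3$ and $j^{-2}\leq\eps\leq1/2$, or that $d=2$, $\alpha=1/2$ and $e^{-j^2}\leq\eps\leq e^{-2j}$. Let $\sigma$ be the first $m\in B_j$ at which $G_m$ holds and $\|S_m\|\leq\eps s_m$, with $\sigma=\infty$ if there is none. Then $\PP(\sigma<\infty)\leq C\kappa(\eps)$ for all large $j$.
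\end{lemma}

\begin{proof}
For a large constant $R$, let
\[
H:=\sum_{n\in B_j\cup B_{j+1}}s_n^{-2}\,\one_{\{\|S_n\|\leq R\eps s_n\}} .
\]
By \eqref{blocks}, $\eps s_n\to\infty$ uniformly in this range as $j\to\infty$. So \eqref{upper} gives $\EE H\leq C\eps^d$. It suffices to show that $\EE(H|\FF_m)\geq c\eps^d/\kappa(\eps)$ on $\{\sigma=m\}$.

Let $d\geq3$. If $0\leq t_n-t_m\leq\eps^2$, then \eqref{second}, \eqref{time} and $(n/m)^\alpha s_m\leq s_n$ give $\EE(\|S_n\|^2|\FF_m)\leq C\eps^2s_n^2$. For $R$ large, $\|S_n\|\leq R\eps s_n$ thus has conditional probability at least $1/2$. The sum of $s_n^{-2}$ over these $n$ is at least $c\eps^2$, as required.

Let $d=2$ and put $r:=\eps s_m$. For large $j$, the radius $r$ is large and $r^2/m\leq C\eps^2e^j\leq\eps$. Let $n=m+l$ with $r^2\leq l\leq m$, and let $\Xi$ be the sum of the steps at the vertices counted by $I_{m,n}$. Given $\FF_m$, both $S_n$ and $\Xi$ have second moment at most $Cl$. By \eqref{isolated}, with conditional probability at least $1/2$,
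\[
cl\leq I_{m,n}\leq l\qquad\text{and}\qquad\|S_n-\Xi\|\leq C\sqrt l .
\]
Given the parents, the set of innovations and all the other steps, $\Xi$ is a sum of $I_{m,n}$ independent samples from $\mu$. Proposition \ref{lower} with $\alpha=0$ now yields $\PP(\|S_n\|\leq r|\FF_m)\geq cr^2/l$. These $n$ lie in $B_j\cup B_{j+1}$ and satisfy $s_m\leq s_n\leq Cs_m$. Summing over $l$, we get
\[
\EE(H|\FF_m)\geq c\eps^2\log(m/r^2)\geq c\eps^2\log(1/\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{test} and \ref{plane}]
For Theorem \ref{plane}(i), apply Lemma \ref{div} to $\eps_j:=r_0/\min_{n\in B_j}s_n$ with $j$ large. By \eqref{blocks}, $\kappa(\eps_j)\asymp1/j$, and $\eps_js_n\leq C$ on $B_j$.

Now let $d\geq3$, or $d=2$ and $\alpha=1/2$. Let $g_j^-$ and $g_j^+$ be the minimum and maximum of $g$ on $B_j$. By monotonicity, the series $\sum_n\kappa(g(n))s_n^{-2}$, $\sum_j\kappa(g_j^-)$ and $\sum_j\kappa(g_j^+)$ converge or diverge together.

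Suppose that they diverge. Fix $\lambda\in(0,1)$ and put $\eps_j:=\lambda g_j^-$. By \eqref{blocks}, the indices $j$ such that $\eps_js_n<r_0$ for some $n\in B_j$ make a finite contribution to $\sum_j\kappa(\eps_j)$. Discard them. Lemma \ref{div} shows that the lower limit is at most $\lambda$.

Suppose that they converge. Fix $\lambda>1$. Put $\eps_j:=\max(\lambda g_j^+,j^{-2})$ if $d\geq3$, and $\eps_j:=\max(\lambda g_j^+,e^{-j^2})$ if $d=2$. In the latter case $j\kappa(g_j^+)\to0$, since $\kappa(g_j^+)$ is monotone and summable, so $\eps_j\leq e^{-2j}$ eventually. In both cases $\kappa(\eps_j)$ is summable over large $j$. Since $G_m$ holds eventually, Lemma \ref{conv} and the Borel--Cantelli lemma show that the lower limit is at least $\lambda$.

As $\lambda$ is arbitrary, the tests follow. The choice $g(n)=n^{-1/4}$ for large $n$ gives the transience in Theorem \ref{plane}(ii).
\end{proof}

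\subsection{Escape without moment assumptions}\label{secuniv}

In this subsection $S$ is an SRRW and \eqref{M} is not assumed.

\subsubsection{Estimates for one tree}
For $\ell\geq1$, use a standard tree to define the finite measure
\[
\Pi:=e^\ell\mu+\int_0^\ell e^{\alpha(\ell-v)}\,\PP(Z(v)\in\cdot)\,dv ,
\]
and put
\[
\psi(\theta):=\int(1-\cos\theta\cdot z)\,\Pi(dz),\qquad J(\theta):=\int\min(1,(\theta\cdot z)^2)\,\Pi(dz).
\]
The next two lemmas show that $\Pi$ bounds the spread of a tree from below and its rate of motion from above. Their constants depend only on $\alpha$.

\begin{lemma}\label{spread}
For a tree whose ancestor carries an arbitrary step, and for all $u\geq\ell$ and $\theta\in\RR^d$,
\[
|\EE e^{\ii\theta\cdot Z(u)}|\leq(1+c\psi(\theta))^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(v):=\int_0^v\EE(1-\cos\theta\cdot Z(w))\,dw$, computed for a standard tree, and let $\Lambda^*:=\sup_{0\leq v\leq\ell}e^{\ell-v}\Lambda(v)$.

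Fix $v\leq\ell$ and condition on the population at time $u-v$. During $(u-v,u]$, the innovations born directly to these individuals form a Poisson process of rate $(1-\alpha)N(u-v)$. They found independent standard trees, which are independent of the rest of the population. Their total contribution to $Z(u)$ is compound Poisson, and its characteristic function has modulus $\exp(-(1-\alpha)N(u-v)\Lambda(v))$. For $y\geq0$,
\[
\EE e^{-yN(t)}=(1+e^t(e^y-1))^{-1}\leq(1+e^ty)^{-1}.
\]
Optimizing over $v$ gives $|\EE e^{\ii\theta\cdot Z(u)}|\leq(1+(1-\alpha)\Lambda^*)^{-1}$.

It remains to show that $\psi(\theta)\leq C\Lambda^*$. Integration by parts gives
\[
\int_0^\ell e^{\alpha(\ell-v)}\,d\Lambda(v)=\Lambda(\ell)+\alpha\int_0^\ell e^{\alpha(\ell-v)}\Lambda(v)\,dv\leq\frac{\Lambda^*}{1-\alpha}.
\]
With probability $e^{-1}$ there is no birth before time $1$. Hence also
\[
\Lambda^*\geq e^{\ell-1}\Lambda(1)\geq e^{\ell-2}\int(1-\cos\theta\cdot x)\,\mu(dx).\qedhere
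\]
\end{proof}

At time $u$, new steps are added to a standard tree with intensity $\lambda_u:=\sum_{i\leq N(u)}K(X_i,\cdot)$. Each $X_i$ has law $\mu$ and is independent of $N(u)$, so $\EE\lambda_u=e^u\mu$. For $y\in\RR$ write $[y]:=\max(-1,\min(1,y))$. For vectors we apply this truncation to each coordinate.

\begin{lemma}\label{rate}
There is $\delta=\delta(\alpha)\in(0,1/4)$ such that, if $J(\theta)\leq\delta$ and $\ell\leq u\leq\ell+3$, then
\[
\EE\Big|\int[\theta\cdot x]\,\lambda_u(dx)\Big|+\EE\int[\theta\cdot x]^2\,\lambda_u(dx)\leq C .
\]
\end{lemma}

\begin{proof}
Put
\[
\gamma:=\int[\theta\cdot x]\,\mu(dx),\qquad q:=\int[\theta\cdot x]^2\,\mu(dx),\qquad V(u):=\sum_{i\leq N(u)}[\theta\cdot X_i].
\]
Then $e^\ell q\leq\delta$, which bounds the second term. Moreover,
\begin{equation}\label{drift}
\int[\theta\cdot x]\,\lambda_u(dx)=\alpha V(u)+(1-\alpha)\gamma N(u),\qquad\EE V(u)=\gamma e^u .
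\end{equation}
So it suffices to bound $\EE|V(u)|$.

Let $b(u):=\EE\min(1,V(u)^2)$. We have $V(u)=\theta\cdot Z(u)$ unless some step satisfies $|\theta\cdot X_i|>1$, an event of probability at most $e^uq$. Therefore
\begin{equation}\label{bsmall}
\int_0^\ell e^{\alpha(\ell-v)}b(v)\,dv\leq J(\theta)+q\int_0^\ell e^{\alpha(\ell-v)+v}\,dv\leq C\delta .
\end{equation}
The function $\Phi(y):=\sqrt{1+y^2}-1$ satisfies
\[
0\leq\Phi''\leq1,\qquad\Phi'(y)^2\leq\min(1,y^2),\qquad y\Phi'(y)\leq\Phi(y)+\min(1,y^2).
\]
Let $F(u):=\EE\Phi(V(u))$, so that $F(0)\leq q$. By Dynkin's formula, \eqref{drift} and $\EE N(u)^2\leq2e^{2u}$,
\begin{equation}\label{gronwall}
\begin{aligned}
F'(u)&\leq\EE\big(\Phi'(V(u))\,(\alpha V(u)+(1-\alpha)\gamma N(u))\big)+e^uq\\
&\leq\alpha F(u)+b(u)+|\gamma|e^u\sqrt{2b(u)}+e^uq .
\end{aligned}
\end{equation}
Multiply by $e^{\alpha(\ell-u)}$ and integrate over $[0,\ell]$. Using \eqref{bsmall}, and the Cauchy--Schwarz inequality for the third term, we obtain
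\[
F(\ell)\leq C\delta+C\sqrt\delta\,|\gamma|e^\ell .
\]
On the other hand, $|\gamma|e^\ell\leq\EE|V(\ell)|\leq F(\ell)+1$. If $\delta$ is so small that $C\sqrt\delta\leq1/2$, then both $F(\ell)$ and $|\gamma|e^\ell$ are at most $C$. Now \eqref{gronwall} and $b\leq1$ give $F\leq C$ on $[\ell,\ell+3]$.
\end{proof}

\subsubsection{A concentration inequality}
The following bound is in the spirit of Hal\'asz \cite{H}. We include a proof because the constant must be uniform in the measure.

\begin{lemma}\label{halasz}
Let $\Pi'$ be a finite measure on $\RR^d$ with $\int\min(1,(e\cdot z)^2)\,\Pi'(dz)\geq\eta>0$ for every unit vector $e$. Let $\varphi(\theta):=\int(1-\cos\theta\cdot z)\,\Pi'(dz)$. Then
\[
\int_{\|\theta\|\leq1}(1+\varphi(\theta))^{-k}\,d\theta\leq C(d,\eta)k^{-d/2},\qquad k\geq d .
\]
\end{lemma}

\begin{proof}
Choose random vectors $z_1,\dots,z_d$ successively. Given the span $E_{i-1}$ of the previous ones, sample $z_i$ from the normalization of the measure $\min(1,\operatorname{dist}(z,E_{i-1})^2)\,\Pi'(dz)$. This measure has mass at least $\eta$, as one sees by taking $e\perp E_{i-1}$. Put $h_i:=\operatorname{dist}(z_i,E_{i-1})>0$. Then
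\[
\varphi(\theta)\geq\frac\eta d\,\EE\sum_{i=1}^d\frac{1-\cos\theta\cdot z_i}{\min(1,h_i^2)} .
\]
By Jensen's inequality, for $t>0$,
\[
\int_{\|\theta\|\leq1}e^{-t\varphi(\theta)}\,d\theta\leq\EE\int_{\|\theta\|\leq1}\prod_{i=1}^d\exp\Big(-\frac{t\eta}d\,\frac{1-\cos\theta\cdot z_i}{\min(1,h_i^2)}\Big)\,d\theta .
\]
Let $y_1,\dots,y_d$ be the coordinates of $\theta$ in the Gram--Schmidt basis of $z_1,\dots,z_d$. Then $\theta\cdot z_i$ equals $h_iy_i$ plus a function of $y_1,\dots,y_{i-1}$. For all $h,t>0$ and $b\in\RR$,
\[
\int_{-1}^1\exp\Big(-t\,\frac{1-\cos(hy+b)}{\min(1,h^2)}\Big)\,dy\leq C\,\frac{1+h}h\cdot\frac{\min(1,h)}{\sqrt t}\leq\frac C{\sqrt t},
\]
because $hy+b$ ranges over at most $1+h$ periods. Integrating in the order $y_d,\dots,y_1$ gives $\int_{\|\theta\|\leq1}e^{-t\varphi(\theta)}d\theta\leq C(d,\eta)t^{-d/2}$. Finally,
\[
(1+\varphi)^{-k}=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}e^{-t}e^{-t\varphi}\,dt,\qquad\frac{\Gamma(k-d/2)}{\Gamma(k)}\leq C(d)k^{-d/2}.\qedhere
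\]
\end{proof}

\subsubsection{Proof of Theorem \ref{universal}}
Since $s_m$ is increasing, we may assume in \eqref{hit} that $m$ exceeds a large constant and that $k:=\lfloor n/m\rfloor\geq d+1$. Put $\ell:=\log(n/k)-1$, so that $\ell\geq1$ and $e^\ell\asymp m$.

Start the embedding from $X_1,\dots,X_k$, and let $Z^1,\dots,Z^k$ be the sums of the steps in the $k$ trees. The trees are independent given $X_1,\dots,X_k$, and each is unconditionally a standard tree. Put $\widetilde S:=Z^1+\dots+Z^k$. By \eqref{clock}, we have $\ell\leq T_{k,n}\leq T_{k,2n}\leq\ell+3$ outside an event of probability $Ce^{-ck}$. So it suffices to prove that
\begin{equation}\label{goal}
\PP\big(\|\widetilde S(u)\|\leq s_m\text{ for some }u\in[\ell,\ell+3]\big)\leq Ck^{1-d/2}.
\end{equation}

\textbf{Step 1: coordinates.} Let $\delta$ be as in Lemma \ref{rate}. The set $\mathcal A:=\{\theta:J(\theta)\leq\delta\}$ is closed and contains a neighborhood of $0$. We claim that
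\begin{equation}\label{bounded}
\mathcal A\subset\{\|\theta\|\leq C_1/s_m\}
\end{equation}
for a constant $C_1$. Let $\|\theta\|>C_1/s_m$ and $v\in[\ell-1,\ell]$. With probability at least $1/2$ we have $N(v)\geq e^v/2\geq cm$. For $i\geq cm$, \eqref{upper} gives
\[
\PP(|\theta\cdot S_i|\leq1)\leq C\max(1,s_m/C_1)/s_m\leq1/2,
\]
provided $C_1$ and $m$ are large. So $\PP(|\theta\cdot Z(v)|>1)\geq1/4$, and $J(\theta)\geq1/4>\delta$. This proves \eqref{bounded}.

Choose $\vartheta_1,\dots,\vartheta_d\in\mathcal A$ maximizing $|\det(\vartheta_1,\dots,\vartheta_d)|$, as in Auerbach's lemma. Let $\Theta$ be the invertible matrix with these rows. If $\Theta^{\mathsf T}y\in\mathcal A$, then $|y_i|\leq1$ for all $i$, since replacing $\vartheta_i$ by $\Theta^{\mathsf T}y$ multiplies the determinant by $y_i$. Hence, for every unit vector $e$,
\[
J(\Theta^{\mathsf T}e)\geq\frac1{4d}J(2\sqrt d\,\Theta^{\mathsf T}e)>\frac\delta{4d}.
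\]

\textbf{Step 2: concentration.} By the last display, Lemma \ref{halasz} applies to the image of $c\,\Pi$ under $\Theta$, where $c$ is the constant of Lemma \ref{spread}. Let $Q:=[-C_1-1,C_1+1]^d$. Lemma \ref{spread} and \eqref{esseen} give, for $u\geq\ell$ and $j\leq k$,
\begin{equation}\label{conc}
\sup_{x\in\RR^d}\PP\Big(x+\Theta\sum_{i\neq j}Z^i(u)\in Q\ \Big|\ X_1,\dots,X_k\Big)\leq Ck^{-d/2}.
\end{equation}
Let $\lambda_u^j$ be the intensity of the $j$-th tree, and put
\[
Y(u):=\Theta\widetilde S(u),\qquad R_j(u):=\Big\|\int[\Theta x]\,\lambda_u^j(dx)\Big\|+\int\|[\Theta x]\|^2\,\lambda_u^j(dx).
\]
Lemma \ref{rate}, applied to each $\vartheta_i$, shows that $\EE R_j(u)\leq C$ on $[\ell,\ell+3]$. Condition on $X_1,\dots,X_k$ and on the $j$-th tree, and use \eqref{conc}. For $u\in[\ell,\ell+3]$ this gives
\begin{equation}\label{weighted}
\PP(Y(u)\in Q)\leq Ck^{-d/2},\qquad\EE\big(R_j(u)\one_{\{Y(u)\in Q\}}\big)\leq Ck^{-d/2}.
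\end{equation}

\textbf{Step 3: hitting.} Fix a smooth $\chi:\RR^d\to[0,1]$ that is supported in $Q$ and equals $1$ on $[-C_1,C_1]^d$. By \eqref{bounded}, $\|\widetilde S(u)\|\leq s_m$ implies $\chi(Y(u))=1$. The process $\chi(Y(u))-\int_0^u\mathcal G(v)\,dv$ is a martingale, where
\[
\mathcal G(u):=\sum_{j=1}^k\int\big(\chi(Y(u)+\Theta x)-\chi(Y(u))\big)\,\lambda_u^j(dx).
\]
(It is integrable because $|\mathcal G|$ is at most the population size.) If $Y(u)\notin Q$, then $\mathcal G(u)\geq0$. Moreover, for all $y,z\in\RR^d$,
\[
|\chi(y+z)-\chi(y)-\nabla\chi(y)\cdot[z]|\leq C\|[z]\|^2 .
\]
This is Taylor's formula if $[z]=z$. Otherwise $\|[z]\|\geq1$ and the left-hand side is bounded. So the negative part of $\mathcal G$ satisfies
\[
\mathcal G(u)^-\leq C\one_{\{Y(u)\in Q\}}\sum_{j=1}^kR_j(u).
\]
Apply optional stopping between the first $u\in[\ell,\ell+3]$ with $\chi(Y(u))=1$ and the time $\ell+3$. By \eqref{weighted}, the probability in \eqref{goal} is at most
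\[
\EE\chi(Y(\ell+3))+\int_\ell^{\ell+3}\EE\,\mathcal G(u)^-\,du\leq Ck^{-d/2}+Ck^{1-d/2}.
\]
This proves \eqref{hit}.

\textbf{Step 4: almost sure bounds.} Fix an integer $b\geq1$ and put $m_j:=b\lceil2^{j+1}g(2^j)^2\rceil$. The hypothesis on $g$ gives $\sum_j(m_j/2^j)^{d/2-1}<\infty$. Grouping the terms of $s_{bm}^2$ into blocks of length $b$ shows that $s_{bm}\geq\sqrt b\,s_m$. By \eqref{hit} and the Borel--Cantelli lemma, a.s. for all large $j$ and all $n\in[2^j,2^{j+1}]$,
\[
\|S_n\|>s_{m_j}\geq\sqrt b\,s_{\lceil ng(n)^2\rceil}.
\]
Since $b$ is arbitrary, $\|S_n\|/s_{\lceil ng(n)^2\rceil}\to\infty$. The last two assertions follow from $s_m\geq m^{\max(\alpha,1/2)}$, taking $g(n)=(\log(n+1))^{-2}$ for the second. \qed

\section{Some related results}\label{related}

\subsection{A local limit theorem for the MERW}

\begin{proposition}
Let $S$ be a MERW on $\ZZ^d$, $d\geq2$, with $p\in[0,1)$, and let $f$ be the density in Lemma \ref{limit}. Uniformly over $x\in\ZZ^d$ with $x_1+\dots+x_d\equiv n\pmod 2$,
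\[
s_n^d\,\PP(S_n=x)=2f(x/s_n)+o(1).
\]
In particular, $\PP(S_{2n}=0)\sim2f(0)s_{2n}^{-d}$, with $f(0)>0$.
\end{proposition}

\begin{remark}
For $d=1$, see Murahara and Tokumitsu \cite{MT} and Trinas and Valle \cite{TV}. For $p>p_d$ and $d\leq3$, Gu\'erin, Laulin and Raschel \cite{GLR} proved that the limit has a density with full support.
\end{remark}

\begin{proof}
Use Fourier inversion on $(\RR/2\pi\ZZ)^d$. For the given $x$, the integrand $\EE e^{\ii\theta\cdot(S_n-x)}$ is invariant under translation by $(\pi,\dots,\pi)$. The equality $\rho(\theta)=1$ forces $e^{\ii\theta\cdot y}$ to be constant on $2d-1$ of the unit directions $y$. Since $d\geq2$, this happens only at $0$ and $(\pi,\dots,\pi)$. By \eqref{leafbound}, the integral outside small neighborhoods of these points is exponentially small. By Proposition \ref{fourier}, Lemma \ref{limit} and dominated convergence, each neighborhood contributes $s_n^{-d}(f(x/s_n)+o(1))$.
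\end{proof}

\subsection{Heavy tails can slow the escape}

For $\alpha=1/2$ and $d=3$, Theorem \ref{test} implies that $\|S_n\|/\sqrt n\to\infty$ under \eqref{M}. No moment of order less than two is enough for this conclusion.

\begin{proposition}\label{example}
Let $d=3$, $\alpha=1/2$, $\beta\in(1,2)$ and $\hat\mu(y)=\exp(-|y_1|^\beta-y_2^2-y_3^2)$. Then, with positive probability, $\|S_n\|\leq\sqrt n$ infinitely often.
\end{proposition}

\begin{proof}
Let $A_n:=\{\|S_n\|\leq\sqrt n\}$ and $V_q(m,n):=\sum_{j>m}D_j(n)^q$. Given the forest and $\FF_m$, the terms $j>m$ of \eqref{forest} add up to a vector distributed as
\[
\big(V_\beta(m,n)^{1/\beta}\xi,\ V_2(m,n)^{1/2}\zeta\big),
\]
where $\xi$ is symmetric $\beta$-stable and $\zeta$ is an independent planar Gaussian vector. Both have bounded, continuous, positive densities. By \eqref{isolated} and \eqref{critvar}, for $m\geq1$,
\begin{equation}\label{exup}
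\PP(A_n|\FF_m)\leq
\begin{cases}C\sqrt n\,(n-m)^{-1/\beta}&\text{if }m<n<2m,\\ Cn^{1/2-1/\beta}/\log(n/m)&\text{if }n\geq2m.\end{cases}
\end{equation}

At time $n+1$, the cluster rooted at $j$ grows with conditional probability $D_j(n)/(2n)$. For $q\in(1,2]$ we have $(y+1)^q-y^q\leq q(y^{q-1}+1)$, so
\[
\EE V_q(0,n+1)\leq\Big(1+\frac q{2n}\Big)\EE V_q(0,n)+2 .
\]
Hence $\EE V_\beta(0,n)\leq Cn$ and $\EE V_2(0,n)\leq Cn\log n$ for $n\geq2$. Markov's inequality then gives $\PP(A_n)\geq cn^{1/2-1/\beta}/\log n$.

Fix $M\geq2$ and put $H:=\sum_{n=M}^{M'}n^{1/\beta-3/2}\one_{A_n}$. For large $M'$ we have $\EE H\geq c\log\log M'$, while \eqref{exup} gives $\EE H^2\leq C(\log\log M')\,\EE H$. So $\PP(\bigcup_{n\geq M}A_n)\geq c$, with $c$ independent of $M$.
\end{proof}

\end{document}
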